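\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{defn}{Definition}
  \newtheorem{prop}{Proposition}
  \newtheorem{cor}{Corollary}
\theoremstyle{definition}
  \newtheorem{example}{Example}
  \newtheorem*{rem}{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}
\newcommand{\any}{{*}}

\begin{document}

\title[Quantization of fusion without coherence]{Quantization of fusion and of moduli spaces of flat connections without coherence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Li-Bland and \v Severa which quantizes fusion and reduction of quasi-Poisson algebras, and with them Poisson-Lie groups and moduli spaces of flat connections. The proof works for every Drinfeld associator and yields the same star products. Associativity is reduced to six special cases: the pentagon equation, the two hexagon equations, and three identities that hold by definition. No braids, monoidal categories or coherence theorems are used.
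\end{abstract}
\maketitle

\section{Introduction}

The starting point of this note is that the equation responsible for associativity of quantum fusion follows from a few of its own special cases, and that in these cases there is nothing to prove.

Fusion of quasi-Poisson manifolds was introduced by Alekseev, Kosmann-Schwarzbach and Meinrenken \cite{AKM}. Enriquez and Etingof \cite{EE} defined a quantization of such a manifold as a deformed product that is associative up to a Drinfeld associator $\Phi$. Li-Bland and \v Severa \cite[Theorem 3]{LS} then showed how to quantize everything that is built from a quasi-Poisson-commutative algebra by fusion and coisotropic reduction. By \cite{LSq}, this covers moduli spaces of flat connections and Poisson-Lie groups.

The difficulty of their theorem lies in one identity in $(U\g)^{\otimes6}[\![\hbar]\!]$,
\begin{equation}\label{eq:six}
\Phi^{1,3,5}\,\Phi^{2,4,6}\,J^{13,24,5,6}\,J^{1,2,3,4}=J^{1,2,35,46}\,J^{3,4,5,6}\,\Phi^{12,34,56},
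\end{equation}
in which each $J$ is itself a product of five factors. In \cite{LS} the two sides are recognized as the same parenthesized braid, so the proof rests on the coherence theorem of Joyal and Street \cite{JS}. The other standard route is to remove the associators by Mac Lane's coherence theorem \cite{ML} and to compute in a strict category; cf.\ \cite[\S5]{JS}. Later treatments, which also prove more, use parenthesized braids \cite{LSc}, factorization homology \cite{KKMP}, or the Kontsevich integral \cite{P}.

We proceed differently. We regard \eqref{eq:six} as a property of a triple of sets whose elements are white or black. For six types of triples this property is an axiom or a tautology. For any four sets, if it holds for four of the five triples that occur in the pentagon equation, it holds for the fifth. A table with four rows then takes us from the six types to all triples. The gain is that a coherence theorem, together with the translation to and from categories, is replaced by a short finite check that is written out in full. About $\Phi$ we use only its definition.

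Several ingredients are borrowed. The element $J$ is that of \cite{LS}, and the same expression occurs in the work of Etingof and Kazhdan \cite{EK}. Joyal and Street \cite[\S5]{JS} extract the hexagons from an equation of the form \eqref{eq:six} by specializing it; we go in the opposite direction. The computation in Proposition \ref{prop:five} is the one behind Drinfeld's twisting \cite{D1}. Davydov \cite[\S2.4]{Dav} uses it to show that the objects at which a functor satisfies the monoidal axiom are closed under tensor product, and this is the closest precedent known to us. The idea of testing associativity on generators goes back to Light \cite[\S1.2]{CP}. Our contribution is the reduction of \eqref{eq:six} to the six cases. The remaining steps, in Sections \ref{sec:qp} and \ref{sec:moduli}, were already short in \cite{LS}, and we include them to make the proof complete. We do not study the dependence on choices, for which see \cite{KKMP,P}.

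\section{Associators}

Let $\g$ be a Lie algebra and $t\in(S^2\g)^\g$, possibly degenerate. Scalars are extended to $\mathbb C$ throughout. We fix a finite set $I$ and work in $(U\g)^{\otimes I}[\![\hbar]\!]$. Superscripts are pairwise disjoint, possibly empty, subsets of $I$, and $ab=ba$ denotes the union of $a$ and $b$. Writing $t^{i,j}$ for $t$ placed in the factors $i$ and $j$, we put
$$t^{a,b}=\sum_{i\in a,\,j\in b}t^{i,j},\qquad R^{a,b}=\exp(\hbar t^{a,b}/2),\qquad \Phi^{a,b,c}=\Phi(\hbar t^{a,b},\hbar t^{b,c}).$$
Here $\Phi\in\mathbb C\langle\!\langle x,y\rangle\!\rangle$ is any Drinfeld associator \cite{D2}. Thus $\Phi$ is the exponential of a Lie series with no linear term, and it satisfies the pentagon and hexagon equations
\begin{gather}
\Phi^{a,b,cd}\,\Phi^{ab,c,d}=\Phi^{b,c,d}\,\Phi^{a,bc,d}\,\Phi^{a,b,c},\label{eq:pent}\\
R^{a,bc}=(\Phi^{b,c,a})^{-1}R^{a,c}\,\Phi^{b,a,c}\,R^{a,b}\,(\Phi^{a,b,c})^{-1},\label{eq:hex1}\\
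R^{ab,c}=\Phi^{c,a,b}\,R^{a,c}\,(\Phi^{a,c,b})^{-1}R^{b,c}\,\Phi^{a,b,c}.\label{eq:hex2}
\end{gather}
These equations are usually stated for one-element sets; coproducts and counits turn them into the form above. Note that $\Phi^{a,b,c}=1+O(\hbar^2)$, and that $R^{a,b}$ and $\Phi^{a,b,c}$ are equal to $1$ when one of their superscripts is empty.

We shall use the following \emph{locality} property: a series in the elements $t^{i,j}$ with $i,j\in s$ commutes with $t^{a,b}$, provided that each of $a$ and $b$ either contains $s$ or is disjoint from $s$. Indeed, since $t$ is invariant, such a series commutes with the diagonal copies of $\g$ in the factors $a$ and in the factors $b$.

\section{Fusion}

Let us define
\begin{align}
B^{a,b,c}&=\Phi^{b,a,c}\,R^{a,b}\,(\Phi^{a,b,c})^{-1},\label{eq:B}\\
J^{a,b,c,d}&=(\Phi^{a,c,bd})^{-1}\,B^{b,c,d}\,\Phi^{a,b,cd}.\label{eq:J}
\end{align}
Read from the right, the five factors of $J=J^{1,2,3,4}$ correspond to the moves
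$$(12)(34)\to1(2(34))\to1((23)4)\to1((32)4)\to1(3(24))\to(13)(24),$$
so $J$ is the fusion element of \cite{LS}. Its expansion is
\begin{equation}\label{eq:J1}
J=1+\frac\hbar2\,t^{2,3}+O(\hbar^2).
\end{equation}

Now colour each element of $I$ white or black. For $P\subset I$ let $P_\wh$ and $P_\bl$ be the white and the black part of $P$, and set
$$J^{P,Q}=J^{P_\wh,P_\bl,Q_\wh,Q_\bl},\qquad
\Psi^{P,Q,S}=\Phi^{P_\wh,Q_\wh,S_\wh}\,\Phi^{P_\bl,Q_\bl,S_\bl}.$$
White factors commute with black ones, so $\Psi$ also satisfies \eqref{eq:pent}.

\begin{defn}
A triple $(P,Q,S)$ of disjoint subsets of $I$ is \emph{good} if
\begin{equation}\label{eq:good}
\Psi^{P,Q,S}\cdot J^{PQ,S}\cdot J^{P,Q}=J^{P,QS}\cdot J^{Q,S}\cdot\Phi^{P,Q,S}.
\end{equation}
\end{defn}

We say that a set has type $\wh$ if all its elements are white and type $\bl$ if all are black; the empty set has both types. Every set has type $\any$.

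\begin{prop}\label{prop:base}
Triples of the types $\wh\wh\any$, $\wh\bl\any$, $\bl\wh\wh$, $\bl\wh\bl$, $\bl\bl\wh$ and $\bl\bl\bl$ are good.
\end{prop}
\begin{proof}
In the first two cases write the triple as $(a,b,cd)$, with $c$ white and $d$ black. In the other cases write it as $(a,b,c)$. Substitute \eqref{eq:J} into \eqref{eq:good} and drop each $\Phi$ or $R$ that has an empty superscript. Factor by factor, we get
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c@{\quad}r@{\;=\;}l}
\wh\wh\any: & \Phi^{a,b,c}\cdot(\Phi^{ab,c,d})^{-1}\cdot1 & (\Phi^{a,bc,d})^{-1}\cdot(\Phi^{b,c,d})^{-1}\cdot\Phi^{a,b,cd}\\
\wh\bl\any: & 1\cdot J^{a,b,c,d}\cdot1 & (\Phi^{a,c,bd})^{-1}\cdot B^{b,c,d}\cdot\Phi^{a,b,cd}\\
\bl\wh\wh: & 1\cdot(\Phi^{b,c,a})^{-1}R^{a,c}\Phi^{b,a,c}\cdot R^{a,b} & R^{a,bc}\cdot1\cdot\Phi^{a,b,c}\\
\bl\wh\bl: & 1\cdot\Phi^{b,a,c}\cdot R^{a,b} & B^{a,b,c}\cdot1\cdot\Phi^{a,b,c}\\
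\bl\bl\wh: & 1\cdot R^{ab,c}\cdot1 & B^{a,c,b}\cdot R^{b,c}\cdot\Phi^{a,b,c}\\
\bl\bl\bl: & \Phi^{a,b,c}\cdot1\cdot1 & 1\cdot1\cdot\Phi^{a,b,c}.
\end{array}$$
The first five lines are \eqref{eq:pent}, \eqref{eq:J}, \eqref{eq:hex1}, \eqref{eq:B} and \eqref{eq:hex2}, and the last is trivial.
\end{proof}

\begin{prop}\label{prop:five}
Let $P,Q,S,T\subset I$ be disjoint. If four of the triples
$$(P,Q,S),\quad(Q,S,T),\quad(PQ,S,T),\quad(P,QS,T),\quad(P,Q,ST)$$
are good, then so is the fifth.
\end{prop}
\begin{proof}
Consider the five products, one for each bracketing of $PQST$,
\begin{gather*}
K_1=J^{PQS,T}J^{PQ,S}J^{P,Q},\qquad K_2=J^{PQS,T}J^{P,QS}J^{Q,S},\\
K_3=J^{P,QST}J^{QS,T}J^{Q,S},\qquad K_4=J^{P,QST}J^{Q,ST}J^{S,T},\\
K_5=J^{PQ,ST}J^{P,Q}J^{S,T}=J^{PQ,ST}J^{S,T}J^{P,Q}.
\end{gather*}
For the five triples, \eqref{eq:good} is equivalent respectively to
\begin{align*}
K_2^{-1}\,\Psi^{P,Q,S}\,K_1&=\Phi^{P,Q,S} &&(J^{PQS,T}\text{ on the left}),\\
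K_4^{-1}\,\Psi^{Q,S,T}\,K_3&=\Phi^{Q,S,T} &&(J^{P,QST}\text{ on the left}),\\
K_5^{-1}\,\Psi^{PQ,S,T}\,K_1&=\Phi^{PQ,S,T} &&(J^{P,Q}\text{ on the right}),\\
K_3^{-1}\,\Psi^{P,QS,T}\,K_2&=\Phi^{P,QS,T} &&(J^{Q,S}\text{ on the right}),\\
K_4^{-1}\,\Psi^{P,Q,ST}\,K_5&=\Phi^{P,Q,ST} &&(J^{S,T}\text{ on the right}).
\end{align*}
To see this, multiply \eqref{eq:good} by the indicated factor. By locality, that factor commutes with the $\Psi$ in the first two lines and with the $\Phi$ in the last three.

The five right-hand sides satisfy the pentagon equation. So do the five left-hand sides, since $\Psi$ does and $K_2$, $K_3$, $K_5$ cancel. But any four of the five invertible factors in a pentagon equation determine the fifth.
\end{proof}

\begin{thm}\label{thm:fusion}
Every triple is good.
\end{thm}
\begin{proof}
Let $p,q\in\{\wh,\bl\}$ be arbitrary, and let $\bar p$ be the colour opposite to $p$. We apply Proposition \ref{prop:five} to quadruples of the following types, in this order.
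$$\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccccc}
P,Q,S,T & P,Q,S & Q,S,T & PQ,S,T & P,QS,T & P,Q,ST\\ \hline
\wh\,\wh\,\bl\,\any & \wh\,\wh\,\bl & \wh\,\bl\,\any & \wh\,\bl\,\any & \boxed{\wh\,\any\,\any} & \wh\,\wh\,\any\\
\wh\,\bl\,p\,q & \wh\,\bl\,p & \bl\,p\,q & \boxed{\any\,p\,q} & \wh\,\any\,q & \wh\,\bl\,\any\\
\any\,\bar p\,p\,p & \any\,\bar p\,p & \bar p\,p\,p & \any\,p\,p & \boxed{\any\,\any\,p} & \any\,\bar p\,p\\
\any\,\any\,\wh\,\bl & \any\,\any\,\wh & \any\,\wh\,\bl & \any\,\wh\,\bl & \any\,\any\,\bl & \boxed{\any\,\any\,\any}
\end{array}$$
In each row the four unboxed triples are good, by Proposition \ref{prop:base} or by an earlier row, and hence the boxed one is good. Every triple of the boxed type arises in that row: split the appropriate set into its white and black parts. The last row is the claim.
\end{proof}

\begin{rem}
Take $I=\{1,\dots,6\}$, with odd numbers white and even numbers black. Then \eqref{eq:good} for the triple $(12,34,56)$ is \eqref{eq:six}, the identity which expresses that fusion is a monoidal functor \cite[Theorem 2]{LS}.
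\end{rem}

\section{Quantization of quasi-Poisson algebras}\label{sec:qp}

For a $\g$-module $A$ we write $\Phi_\g$ for the action of $\Phi^{1,2,3}$ on $A^{\otimes3}[\![\hbar]\!]$. If $\h$ is a second Lie algebra, with $t_\h\in(S^2\h)^\h$, then $\g\oplus\h$ is given the element $t+t_\h$. Since $\log\Phi$ is a Lie series and $\g$ commutes with $\h$, we have
\begin{equation}\label{eq:sum}
\Phi_{\g\oplus\h}=\Phi_\g\,\Phi_\h.
\end{equation}

\begin{defn}[\cite{AKM,EE}]
Let $(A,m_0)$ be a commutative associative algebra on which $\g$ acts by derivations, and let $m_0^{(3)}:A^{\otimes3}\to A$ be the triple product. A \emph{$\g$-quasi-Poisson bracket} on $A$ is an invariant skew-symmetric biderivation such that
$$\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}=-\tfrac14\,m_0^{(3)}\,[t^{1,2},t^{2,3}]\,(f\otimes g\otimes h).$$
A \emph{deformation quantization} of it is a series $m=m_0+\hbar m_1+\cdots$ of $\g$-equivariant bidifferential operators $A\otimes A\to A$ such that $\{f,g\}=m_1(f\otimes g-g\otimes f)$ and
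\begin{equation}\label{eq:assoc}
m(m\otimes1)=m(1\otimes m)\,\Phi_\g.
\end{equation}
\end{defn}

Equation \eqref{eq:assoc} is associativity in the Drinfeld category, written out. Differential operators are meant in Grothendieck's sense. Thus a bidifferential operator remains one when we apply derivations to its arguments, or restrict it to a subalgebra that it preserves.

We recall three constructions of quasi-Poisson algebras; see \cite{AKM,LSq} and \cite[\S4]{LS}.
\begin{itemize}
\item If $m_0\,t^{1,2}=0$, the zero bracket is quasi-Poisson. Then $A$ is called \emph{quasi-Poisson-commutative}.
\item Let $A$ be $\g\oplus\g\oplus\h$-quasi-Poisson. Label the two actions of $\g$ on the $k$-th factor of $A^{\otimes n}$ by $2k-1$ and $2k$. The \emph{fusion} of $A$ is the $\g\oplus\h$-quasi-Poisson algebra $A$, with $\g$ acting diagonally and with the bracket
\begin{equation}\label{eq:bracket}
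\{f,g\}'=\{f,g\}+\tfrac12\,m_0\,t^{2,3}(f\otimes g-g\otimes f).
\end{equation}
\item Let $A$ be $\g\oplus\h$-quasi-Poisson, and let $\mf c\subset\g$ be a Lie subalgebra which is \emph{coisotropic}, that is, $t\in\mf c\otimes\g+\g\otimes\mf c$. The \emph{reduction} of $A$ is the $\h$-quasi-Poisson algebra of invariants $A^{\mf c}$.
\end{itemize}

We can now prove the main theorem of \cite{LS}.

\begin{thm}[Li-Bland and \v Severa]\label{thm:main}
Let $\Phi$ be any Drinfeld associator.
\begin{enumerate}
\item The undeformed product $m_0$ is a deformation quantization of any quasi-Poisson-commutative algebra.
\item If $m$ is a deformation quantization of a $\g\oplus\g\oplus\h$-quasi-Poisson algebra $A$, then $m'=mJ$ is a deformation quantization of the fusion of $A$.
\item If $m$ is a deformation quantization of a $\g\oplus\h$-quasi-Poisson algebra $A$ and $\mf c\subset\g$ is coisotropic, then $m$ restricts to a deformation quantization of $A^{\mf c}$.
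\end{enumerate}
\end{thm}
\begin{proof}
\emph{Part 1.} We have $m_0^{(3)}t^{1,2}=m_0^{(3)}t^{2,3}=0$. Each non-constant monomial of $\Phi_\g$ begins with $t^{1,2}$ or $t^{2,3}$, so $m_0^{(3)}\Phi_\g=m_0^{(3)}$, which is \eqref{eq:assoc}.

\emph{Part 2.} The coefficients of $J$ are polynomials in the $t^{i,j}$. Hence the coefficients of $m'$ are bidifferential, and equivariant for $\h$ and for the diagonal $\g$. By \eqref{eq:J1} we have $m'_0=m_0$ and $m'_1=m_1+\frac12m_0\,t^{2,3}$, which gives the bracket \eqref{eq:bracket}.

Colour the odd labels white and the even ones black, and let $(P,Q,S)=(12,34,56)$. Since $m$ is $\g\oplus\g$-equivariant,
$$J\,(m\otimes1)=(m\otimes1)\,J^{PQ,S},\qquad J\,(1\otimes m)=(1\otimes m)\,J^{P,QS}.$$
By \eqref{eq:sum}, $\Phi_{\g\oplus\g\oplus\h}=\Phi_\h\Psi^{P,Q,S}$. Moreover $\Phi_\h$ commutes with all six actions of $\g$. Using \eqref{eq:assoc} for $m$, and then Theorem \ref{thm:fusion}, we get
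\begin{align*}
m'(m'\otimes1)&=m(m\otimes1)\,J^{PQ,S}J^{P,Q}\\
&=m(1\otimes m)\,\Phi_\h\,\Psi^{P,Q,S}J^{PQ,S}J^{P,Q}\\
&=m(1\otimes m)\,J^{P,QS}J^{Q,S}\,\Phi^{P,Q,S}\,\Phi_\h\\
&=m'(1\otimes m')\,\Phi^{P,Q,S}\,\Phi_\h.
\end{align*}
As $\Phi^{P,Q,S}$ is $\Phi_\g$ for the diagonal action, this is \eqref{eq:assoc} for $m'$ and $\g\oplus\h$.

\emph{Part 3.} By equivariance each $m_i$ maps $A^{\mf c}\otimes A^{\mf c}$ to $A^{\mf c}$, so only \eqref{eq:assoc} has to be checked. Coisotropy implies that $t^{1,2}$ and $t^{2,3}$ annihilate $(A^{\mf c})^{\otimes3}$. Each non-constant monomial of $\Phi_\g$ ends with one of them. By \eqref{eq:sum}, $\Phi_{\g\oplus\h}$ therefore acts on $(A^{\mf c})^{\otimes3}$ as $\Phi_\h$.
\end{proof}

\begin{rem}
If $m$ has an invariant unit $e$, then $e$ is also a unit for $m'$, because $J$ fixes $e\otimes f$ and $f\otimes e$.
\end{rem}

\section{Moduli spaces of flat connections and Poisson-Lie groups}\label{sec:moduli}

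Let $G$ be a connected Lie group with Lie algebra $\g$. Let $\Sigma$ be a compact oriented surface, and $V\subset\partial\Sigma$ a finite set with a point in each component of $\Sigma$. The moduli space $M=\Hom(\Pi_1(\Sigma,V),G)$ is a $G^V$-manifold. Its $\g^V$-quasi-Poisson structure is constructed in \cite{LSq} and has the following properties.
\begin{itemize}
\item For a disjoint union of $n$ bigons (disks with two marked points), $M=G^n$ with the left and right translation actions, and the bracket is zero.
\item Joining two marked points by a corner connected sum fuses the corresponding copies of $\g$.
\item Forgetting a marked point, other than the last one in its component, is reduction by the corresponding copy of $\g$.
\end{itemize}

\begin{cor}[\cite{LS}]
For every associator, $C^\infty(M)$ has a deformation quantization. For every coisotropic $\mf c\subset\g^V$ it restricts to an associative star product on the Poisson algebra $C^\infty(M)^{\mf c}$. In particular, if the corresponding connected group $C$ acts freely and properly, we get a star product on $M/C$.
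\end{cor}
\begin{proof}
A disk with one marked point has a point as its moduli space, so we discard such components. Retracting $\Sigma$ onto a graph with vertex set $V$ presents it as a corner connected sum of bigons, one for each of the $n$ edges. Add a new marked point to the boundary of each bigon, making it a corner connected sum of two smaller bigons. Then $C^\infty(M)$ is obtained from $C^\infty(G^{2n})$, with zero bracket, by a sequence of fusions followed by reduction at the new points.

Each small bigon has one old and one new corner. At the new corners let us use $-t$ in place of $t$, and fuse in the opposite order. The added term in \eqref{eq:bracket} is $\frac12m_0(t^{2,3}-t^{1,4})(f\otimes g)$, and each of the two changes reverses its sign, so the resulting bracket is the same. But now $C^\infty(G^{2n})$ is quasi-Poisson-commutative, because the left- and right-invariant tensor fields on $G$ defined by $t$ coincide. Theorem \ref{thm:main} gives the deformation quantization
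$$f\star g=m_0\,J_{(1)}\cdots J_{(r)}\,(f\otimes g),\qquad f,g\in C^\infty(M)\subset C^\infty(G^{2n}),$$
where $J_{(k)}$ is the element \eqref{eq:J} for the $k$-th fusion. The claim about $\mf c$ is Part 3 of that theorem with $\h=0$.
\end{proof}

Bidifferential operators and Lie algebra actions pull back along local diffeomorphisms. The corollary thus holds equally for any manifold with a local diffeomorphism to $M$.

\begin{example}
Let $\h,\h^*\subset\g$ be a Manin triple, with $t$ inverse to the pairing, and assume that multiplication $H\times H^*\to G$ is a diffeomorphism. By \cite{LSq}, the Poisson-Lie group $H$ is obtained from the quasi-Poisson-commutative manifold $G/H^*\times G/H$ by one fusion and reduction by $\h^*$. Hence $m_0J$ is a star product on
$$C^\infty(H)\cong C^\infty(G/H^*\times G/H)^{\h^*}.$$
The Poisson torsors and the Drinfeld and Heisenberg doubles of \cite[\S6]{LS} are further instances of Theorem \ref{thm:main}. Since $J$ is the same, so are their star products.
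\end{example}

\end{document}
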